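\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\GF{{\rm GF}}
\def\Tr{{\rm Tr}}
\def\R{{\mathbb R}}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\baselineskip=16pt

\title{On the least index of a regular system\\ of a finite classical polar space}
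\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP$ be a finite classical polar space of rank $d$ over $\GF(q)$, and let $\cR$ be a set of generators such that each $(k-1)$--dimensional projective space of $\cP$ lies on exactly $m\ge1$ members of $\cR$. No divisibility condition restricts $m$. We prove that nevertheless $m\ge q^{t^2/2-O(t)}$, where $t=\min\{k,d-k\}$. More precisely, $m\ge q^{k(k-1)/2}$ in $\cW(2d-1,q)$ if $d\ge 2k$, and $m\ge q^{k^2/2}$ in $\cH(2d-1,q)$ if $d$ is large. These two values are the exact thresholds for the existence of systems that are regular up to a vanishing error as $d\to\infty$. For symplectic spaces of even rank and for $\cH(2d-1,q)$ with $d$ odd, we also determine asymptotically how far from regular a set of generators below the threshold has to be.
\end{abstract}

\section{Introduction}

Throughout, $\cP_{d,e}$ stands for a finite classical polar space of rank $d\ge2$ over $\GF(q)$, that is, the geometry of the subspaces on which a non--degenerate alternating, quadratic or Hermitian form vanishes. The parameter $e$ records the type:
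$$
\begin{array}{c|l}
e & \cP_{d,e}\\ \hline
0 & \cQ^+(2d-1,q)\\
1/2 & \cH(2d-1,q)\\
1 & \cW(2d-1,q),\ \cQ(2d,q)\\
3/2 & \cH(2d,q)\\
2 & \cQ^-(2d+1,q)
\end{array}
$$
In the Hermitian cases $q$ is a square and we put $r=\sqrt q$. A subspace of $\cP_{d,e}$ of vector dimension $k$ is called a {\em $(k-1)$--space}. The $(d-1)$--spaces are the {\em generators}, and $\cM$ denotes the set of all of them. We write
$$
\mu_s=\prod_{a=0}^{s-1}(q^{e+a}+1),
$$
so that $|\cM|=\mu_d$ and each $(k-1)$--space lies on $\mu_{d-k}$ generators. See \cite[Section 9.4]{BCN} for background. The following notion goes back to Segre \cite{Segre}.

\begin{defin}
Let $1\le k\le d-1$ and $m\ge1$. A set of generators of $\cP_{d,e}$ is an {\bf $m$--regular system} w.r.t. $(k-1)$--spaces if each $(k-1)$--space is contained in exactly $m$ of its members. The number $m$ is its {\bf index}.
\end{defin}

The basic question is which indices occur. Counting gives no answer, because the usual divisibility conditions for designs hold for every $m$ \cite{KSW}. The known obstructions mostly concern two extreme situations. One is $k=d-1$. Here Segre proved that a regular system of $\cH(3,q)$ other than $\cM$ has index $(r+1)/2$; for higher rank see \cite{ADDM, BLL}. The other is $m=1$. The variety $\cH(2d-1,q)$ has no spread \cite{Thas}, and Cossidente, Marino, Pavese and Smaldore \cite{CMPS} excluded $1$--regular systems for $(d,k)=(4,2)$ and $(5,3)$. Schmidt and Wei\ss\ \cite{SW} extended this to most pairs $(d,k)$ with $k\ge2$, and conjectured that the two families of generators of a hyperbolic quadric are the only examples with $k\ge 2$. After the work of Xu, Feng and Yu \cite{XFY}, the conjecture is open only for $k=2$ in $\cH(6,q)$ and in elliptic quadrics of odd rank, and for $k=3$ in $\cQ^-(9,q)$. For $m\ge2$ and $k\le d-2$, the only general restriction known to us is the analogue of Fisher's inequality in \cite{KSW}.

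In this paper we show that the failure of $m=1$ is the beginning of a long gap. The index of a regular system w.r.t. $(k-1)$--spaces satisfies the following bounds (Theorem \ref{quadrics}, Corollary \ref{other} and Corollary \ref{herm_large}).
$$
\begin{array}{l|l|l}
\cW(2d-1,q),\ \cQ(2d,q) & d\ge 2k & m\ge q^{k(k-1)/2}\\
\cQ^+(2d-1,q) & d\ge 2k+1 & m\ge q^{k(k-1)/2}\\
\cQ^-(2d+1,q) & d\ge 2k,\ d \mbox{ even} & m\ge q^{k(k-1)/2}\\
\cQ^-(2d+1,q) & d\ge 2k-1,\ d \mbox{ odd} & m\ge q^{k(k-1)/2}/(q+1)\\
\cH(2d-1,q) & d\ge d_0(k,q) & m\ge q^{k^2/2}\\
\cH(2d,q) & d\ge d_0(k,q) & m\ge q^{k^2/2}/(r+1)
\end{array}
$$
With no condition on the type or on the rank, $m\ge q^{(t-1)(t-2)/2}/(q+1)$, where $t=\min\{k,d-k\}$ (Corollary \ref{all}). For $k\ge d/2$ the leading term of this exponent is correct, since $\cM$ itself has index $q^{t^2/2+O(t)}$.

The bounds come from an inequality that holds for arbitrary sets of generators, and in that setting they are sharp. Let $\theta=q^{k(k-1)/2}$ for $\cW(2d-1,q)$ and $\theta=q^{k^2/2}$ for $\cH(2d-1,q)$. Given a set of generators, count its members through a random $(k-1)$--space. We prove that, as $d\to\infty$, the least positive mean compatible with a variance tending to zero is exactly $\theta$. Moreover, for one parity of $d$ and every mean $m\le\theta$, the least possible variance tends to $m(1-m/\theta)$ (Theorem \ref{sharp}). So, when $m$ is much smaller than $\theta$, no set of generators is appreciably more regular than a random one.

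Two questions are not settled here. We do not decide the remaining cases of the conjecture of Schmidt and Wei\ss. Also, for $k\ge2$ our extremal examples are regular only outside a vanishing proportion of the $(k-1)$--spaces, and we do not know whether exactly regular systems with bounded index exist in arbitrarily large rank.

Section \ref{sec_pre} collects the tools. The inequality is proved in Section \ref{sec_ineq} by Delsarte's method \cite{Delsarte}. Our test functions are relatives of the Singleton--type polynomials used for codes in \cite{DG, SW}. In Section \ref{sec_quad} we treat quadrics and symplectic spaces, and in Section \ref{sec_herm} Hermitian varieties. For $\cH(2d-1,q)$ with $d$ even the inequality has the wrong sign, and we extend to every $k$ a spectral argument that appears for $k=1$ in \cite[Proposition 3.2]{XFY}. In Section \ref{sec_con} we prove sharpness by means of the rank distance codes of Schmidt \cite{S1, S2}.

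\section{Preliminaries and first results}\label{sec_pre}

It is convenient to allow repetitions. A {\em family} $\cR$ is a non--empty finite multiset of generators. Its size $|\cR|$ and all sums over $\cR$ take multiplicities into account. Fix $k$. For a $(k-1)$--space $T$, let $N(T)$ be the number of members of $\cR$ containing $T$. The {\em mean} $m$ and the {\em variance} $\sigma^2$ of $\cR$ are those of $N(T)$, with $T$ chosen uniformly at random. If $\sigma=0$, the family is said to be {\em $m$--regular}. Double counting gives
\begin{equation}\label{size}
|\cR|=m\prod_{i=1}^{k}(q^{d+e-i}+1).
\end{equation}

\begin{defin}
Fix $k$, $q$ and a type of polar space. A sequence of families, with ranks $d$ tending to infinity, is {\bf almost $m$--regular} if the means tend to the real number $m>0$ and the variances tend to $0$.
\end{defin}

\begin{lemma}\label{transfer}
Let $\cR$ be an $m$--regular system w.r.t. $(k-1)$--spaces of $\cP_{d,e}$.
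\begin{itemize}
\item[i)] For $1\le k'\le k$, the space $\cP_{d-k+k',e}$ has an $m$--regular system w.r.t. $(k'-1)$--spaces.
\item[ii)] If $e=0$ and $k\le d-2$, then $\cQ(2d-2,q)$ has an $m$--regular family w.r.t. $(k-1)$--spaces.
\item[iii)] If $e=2$, then $\cQ(2d+2,q)$ has a $(q+1)m$--regular system w.r.t. $(k-1)$--spaces. If $e=3/2$, then $\cH(2d+1,q)$ has an $(r+1)m$--regular system w.r.t. $(k-1)$--spaces.
\end{itemize}
\end{lemma}
\begin{proof}
For {\em i)}, take the members of $\cR$ through a fixed $(k-k'-1)$--space and pass to the quotient. For {\em ii)}, intersect each member of $\cR$ with a fixed non--tangent hyperplane. Part {\em iii)} is contained in \cite[Theorem 3.3]{CMPS} and its proof; see also \cite[Section 4]{KSW}.
\end{proof}

For generators $x,y$, let $j(x,y)$ be the vector dimension of $x\cap y$. For a function $g$ of $j$ and a family $\cR$, put
$$
\av{g}{\cR}=\frac1{|\cR|^2}\sum_{x,y\in\cR}g(j(x,y)).
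$$
Let $A_i$ be the adjacency matrix of the relation $j(x,y)=d-i$ on $\cM$. The matrices $A_i$ have common eigenspaces $V_0,\dots,V_d$, where $V_0$ consists of the constant vectors. We denote by $E_l$ the orthogonal projection of $\R^{\cM}$ onto $V_l$.

\begin{result}[{\cite[Theorem 4.3.6]{Van}}]\label{eig}
In the standard ordering, the eigenvalue of $A_i$ on $V_l$ is
$$
\sum_{a+b=i}(-1)^a q^{\binom a2+\binom b2+eb}\gb laq\gb{d-l}bq .
$$
\end{result}

By the $q$--binomial theorem it follows that, for $z\in\R$, the matrix $(z^{j(x,y)})=\sum_i z^{d-i}A_i$ acts on $V_l$ as the scalar
\begin{equation}\label{Lambda}
\Lambda_l(z)=\prod_{a=0}^{l-1}(z-q^a)\prod_{a=0}^{d-l-1}(z+q^{e+a}).
\end{equation}

For a set $Z$ of $n+1$ real numbers and a real polynomial $f$, the {\em divided difference} of $f$ at $Z$ is
$$
f[Z]=\sum_{z\in Z}\frac{f(z)}{\prod_{z'\in Z\setminus\{z\}}(z-z')}.
$$
We shall use three standard facts.
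\begin{itemize}
\item[(D1)] If $f(z)=z^j$, then $f[Z]$ is the coefficient of $w^j$ in $w^n/\prod_{z\in Z}(1-zw)$. For $Z=\{1,b,\dots,b^n\}$ this is $\gb jnb$.
\item[(D2)] If $f(z)=g(z)\prod_{z'\in Z'}(z-z')$ with $Z'\subseteq Z$, then $f[Z]=g[Z\setminus Z']$, which is read as $0$ when $Z'=Z$.
\item[(D3)] $f[Z]=f^{(n)}(\xi)/n!$ for some $\xi$ between $\min Z$ and $\max Z$.
\end{itemize}

\begin{lemma}\label{geometric}
Let $p_h(z)=\prod_{a=0}^{h-1}(z+cq^a)$. For $z\ne0$ and $0\le n\le h$,
$$
p_h[\{z,qz,\dots,q^nz\}]=\gb hnq\, p_{h-n}(z).
$$
\end{lemma}
\begin{proof}
Call the left--hand side $F_n(z)$. The recursion for divided differences reads $(q^n-1)zF_n(z)=F_{n-1}(qz)-F_{n-1}(z)$. Since $p_i(qz)-p_i(z)=(q^i-1)z\,p_{i-1}(z)$ for all $i\ge1$, the claim follows by induction on $n$.
\end{proof}

\section{An inequality for families of generators}\label{sec_ineq}

Let $s$ be an integer such that
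\begin{equation}\label{range}
0\le s\le \min\{k+1-e,\ d-k\},
\end{equation}
and let
$$
Z=\{1,q,\dots,q^k\}\cup\{-q^{e},-q^{e+1},\dots,-q^{e+s-1}\}.
$$
Define $\varphi(j)$ to be the divided difference of $z^j$ at $Z$, and let $\Phi$ be the matrix $(\varphi(j(x,y)))$. By \eqref{Lambda} and linearity, $\Phi$ acts on $V_l$ as the scalar $\varphi_l=\Lambda_l[Z]$. For $0\le l\le k$ put
$$
\kappa_l=\gb{d-l}{k-l}q\prod_{a=0}^{d-k-1}(q^l+q^{e+a}),\qquad
\rho_l=\prod_{a=0}^{s-1}\frac{q^{d-k-a}-1}{(q^{d-l-a}-1)(q^l+q^{e+a})}.
$$

\begin{lemma}\label{test}
The following hold.
\begin{itemize}
\item[i)] $\varphi(j)\ge0$ for all $j\ge0$.
\item[ii)] $\varphi_l=\rho_l\kappa_l$ for $0\le l\le k$, and $0<\rho_0\le\rho_1\le\dots\le\rho_k$.
\item[iii)] Let $l>k$. If $l\le d-s$, then $\varphi_l=0$. If $l>d-s$ and $d-k-s$ is odd, then $\varphi_l<0$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em i)} For $0\le i\le s-1$, pair the element $-q^{e+s-1-i}$ of $Z$ with the element $q^{k-i}$. By \eqref{range} this is possible, and $q^{k-i}\ge q^{e+s-1-i}$. If $u\ge v>0$, the coefficient of $w^n$ in $1/((1-uw)(1+vw))$ is $(u^{n+1}-(-v)^{n+1})/(u+v)\ge0$. Hence the series in (D1) is a product of series with non--negative coefficients.

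{\em ii)} Let $l\le k$. Since $d-l\ge s$, the polynomial $\Lambda_l$ vanishes at all negative elements of $Z$ and at $1,\dots,q^{l-1}$. By (D2), $\varphi_l$ is the divided difference of $\prod_{a=s}^{d-l-1}(z+q^{e+a})$ at $\{q^l,\dots,q^k\}$. Lemma \ref{geometric} gives
$$
\varphi_l=\gb{d-l-s}{k-l}q\prod_{a=s}^{d-k-1}(q^l+q^{e+a})=\rho_l\kappa_l .
$$
The denominator of the $a$--th factor of $\rho_l$ equals $q^{d-a}+q^{d+e-l}-q^l-q^{e+a}$, which decreases with $l$.

{\em iii)} Now $\Lambda_l$ vanishes at all positive elements of $Z$. If $d-l\ge s$, it vanishes on the whole of $Z$ and $\varphi_l=0$. Otherwise, by (D2), $\varphi_l$ is the divided difference of $g(z)=\prod_{a=k+1}^{l-1}(z-q^a)$ at the $n+1$ negative numbers $-q^{e+a}$, $d-l\le a\le s-1$, where $n=s-d+l-1$. The derivative $g^{(n)}$ has degree $d-k-s$ and positive leading coefficient. By Rolle's theorem all its roots are real and positive. If $d-k-s$ is odd, $g^{(n)}$ is therefore negative on the negative axis, and (D3) applies.
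\end{proof}

Define
\begin{equation}\label{taudelta}
\tau=\frac{\varphi(d)}{\rho_0\gb dkq}=\frac{\mu_s\,\varphi(d)}{\gb{d-s}kq},\qquad \delta=\frac{\rho_0}{\rho_k}.
\end{equation}
For fixed $k,s,q,e$ and $d\to\infty$, the number $\rho_0$ has a positive limit, and
\begin{equation}\label{deltalimit}
\delta\longrightarrow\prod_{a=0}^{s-1}\frac{1+q^{e+a-k}}{1+q^{e+a}}>0.
\end{equation}

\begin{theorem}\label{main}
Let $s$ satisfy \eqref{range}, with $d-k-s$ odd. The mean and the variance of every family of generators of $\cP_{d,e}$ satisfy
$$
\sigma^2\ge\delta\, m(\tau-m).
$$
In particular, every $m$--regular family w.r.t. $(k-1)$--spaces has $m\ge\tau$.
\end{theorem}
\begin{proof}
Let $\chi$ be the multiplicity vector of the family $\cR$. Let $C$ be the incidence matrix between the $n_k$ $(k-1)$--spaces and the generators, so that $C\chi$ lists the numbers $N(T)$. The entries of $C^tC$ are $\gb{j(x,y)}kq$. Thus $C^tC$ is the matrix $\Phi$ for $s=0$, and by Lemma \ref{test} its eigenvalue on $V_l$ is $\kappa_l$ for $l\le k$ and $0$ for $l>k$. The vector $CE_0\chi$ is constant with value $m$. Therefore
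\begin{equation}\label{moments}
\kappa_0\|E_0\chi\|^2=n_km^2,\qquad \sum_{l=1}^k\kappa_l\|E_l\chi\|^2=n_k\sigma^2,\qquad |\cR|\gb dkq=n_km .
\end{equation}
Since $\varphi\ge0$, the terms pairing each member of $\cR$ with itself give $\chi^t\Phi\chi\ge|\cR|\varphi(d)$. On the other hand, by Lemma \ref{test} {\em ii)} and {\em iii)},
$$
\chi^t\Phi\chi=\sum_{l=0}^d\varphi_l\|E_l\chi\|^2\le \rho_0\,n_km^2+\rho_k\,n_k\sigma^2 .
$$
As $|\cR|\varphi(d)=\rho_0\,n_km\tau$, the result follows.
\end{proof}

The same computation shows that $\av\varphi\cM=\rho_0\kappa_0/|\cM|=\rho_0\gb dkq m/|\cR|$. Together with $\av\varphi\cR\ge\varphi(d)/|\cR|$, this gives an inequality that holds for both parities of $d-k-s$:
\begin{equation}\label{anyparity}
\tau-m\le\frac{|\cR|}{\rho_0\gb dkq}\left(\av\varphi\cR-\av\varphi\cM\right).
\end{equation}

\section{Regular systems of quadrics and symplectic spaces}\label{sec_quad}

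\begin{theorem}\label{quadrics}
Let $d\ge2k$, and let $\cP_{d,e}$ be $\cW(2d-1,q)$, $\cQ(2d,q)$, or $\cQ^-(2d+1,q)$ with $d$ even. Put $D=2\lfloor d/2\rfloor$. Every $m$--regular family w.r.t. $(k-1)$--spaces satisfies
\begin{equation}\label{tauquad}
m\ge\prod_{i=0}^{k-1}\frac{q^{D-2i}-1}{q^{D-k+1-i}-1}\ge q^{k(k-1)/2},
\end{equation}
and the second inequality is strict for $k\ge2$. Every almost $m$--regular sequence in these spaces has $m\ge q^{k(k-1)/2}$.
\end{theorem}
\begin{proof}
Take $s=k-1$ if $d$ is even and $s=k$ if $d$ is odd. Then \eqref{range} holds, $d-s=D-k+1$, and $d-k-s=D-2k+1$ is odd. The set $Z$ is given below, together with a constant $c$.
$$
\begin{array}{l|l|l}
e=1,\ d\mbox{ even} & Z=\{1,q^k\}\cup\{\pm q^i \mid 1\le i\le k-1\} & c=q^k+1\\
e=1,\ d\mbox{ odd} & Z=\{1\}\cup\{\pm q^i\mid 1\le i\le k\} & c=1\\
e=2,\ d\mbox{ even} & Z=\{1,q\}\cup\{\pm q^i\mid 2\le i\le k\} & c=q+1
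\end{array}
$$
In each case $c\mu_s=\prod_{i=1}^k(q^i+1)$, and the odd part of the series $1/\prod_{z\in Z}(1-zw)$ is
$$
\frac{cw}{\prod_{i=0}^k(1-q^{2i}w^2)} .
$$
By (D1), $\varphi(d)$ is the coefficient of $w^{D-2k+1}$ in this series, that is, $\varphi(d)=c\gb{D/2}k{q^2}$. Substituting in \eqref{taudelta} shows that $\tau$ is the product in \eqref{tauquad}. Its $i$--th factor is at least $q^{k-1-i}$, with strict inequality for $i<k-1$. Now apply Theorem \ref{main}. For the last assertion, use in addition \eqref{deltalimit}.
\end{proof}

Parts {\em ii)} and {\em iii)} of Lemma \ref{transfer} give the remaining quadrics.

\begin{cor}\label{other}
An $m$--regular system w.r.t. $(k-1)$--spaces of $\cQ^+(2d-1,q)$, $d\ge2k+1$, has $m\ge q^{k(k-1)/2}$. One of $\cQ^-(2d+1,q)$, $d\ge 2k-1$, has $(q+1)m\ge q^{k(k-1)/2}$.
\end{cor}

\begin{remark}
The bound also applies to designs whose blocks are smaller than generators. Suppose that each $(k-1)$--space lies on exactly $\lambda\ge 1$ members of a set of $(h-1)$--spaces. Replacing each block by all generators through it yields a $\lambda\mu_{d-h}$--regular family. Hence $\lambda\mu_{d-h}\ge q^{k(k-1)/2}$ in the spaces of Theorem \ref{quadrics}.
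\end{remark}

\begin{prob}
Decide whether $(q+1)m$ can be replaced by $m$ in Corollary \ref{other}. For $k=2$ this would prove the conjecture of Schmidt and Wei\ss\ for elliptic quadrics.
\end{prob}

\section{Regular systems of Hermitian varieties}\label{sec_herm}

In this section, unless stated otherwise, the polar space is $\cH(2d-1,q)$ with $d\ge2k$, and $s=k$. Then $Z=\{(-r)^t\mid 0\le t\le2k\}$. Hence
\begin{equation}\label{phiherm}
\varphi(j)=\gb j{2k}{-r}=\sum_{t=0}^{2k}\beta_t(-r)^{tj},\qquad \beta_t=\prod_{\substack{0\le u\le 2k\\ u\ne t}}\frac1{(-r)^t-(-r)^u},
\end{equation}
and the coefficients $\beta_t$ do not depend on $d$. The denominator of the Gaussian coefficient is $(-1)^k\mu_k\prod_{i=1}^k(q^i-1)$, so \eqref{taudelta} becomes
\begin{equation}\label{tauherm}
\tau=\prod_{i=0}^{k-1}\frac{(r^{d-2i}-(-1)^d)(r^{d-2i-1}+(-1)^d)}{r^{2(d-k-i)}-1}.
\end{equation}
As $d\to\infty$, the $i$--th factor tends to $r^{2k-2i-1}$, so $\tau\to r^{k^2}=q^{k^2/2}$.

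\subsection{The case of odd rank}

\begin{theorem}\label{odd}
Let $d\ge2k+1$ be odd. Every $m$--regular family of $\cH(2d-1,q)$ w.r.t. $(k-1)$--spaces has $m\ge\tau>\frac23q^{k^2/2}$. Every almost $m$--regular sequence with odd ranks has $m\ge q^{k^2/2}$.
\end{theorem}
\begin{proof}
Theorem \ref{main} applies, since $d-2k$ is odd. The $i$--th factor of \eqref{tauherm} is at least $r^{2k-2i-1}(1-r^{-(d-2i-1)})$. The numbers $d-2i-1$ are distinct, even and positive, so $\tau> r^{k^2}(1-\sum_{n\ge1}4^{-n})=\frac23r^{k^2}$. The last assertion follows from Theorem \ref{main} and \eqref{deltalimit}.
\end{proof}

\begin{remark}
For $k=1$ and $d$ odd we have $\tau=(r^d+1)/(r^{d-1}+1)$ and $\delta=r(q^{d-1}-1)/(q^d-1)$. A partial spread has $\sigma^2=m(1-m)$, and then Theorem \ref{main} reduces to Vanhove's bound $|\cR|\le r^d+1$ \cite{Van2}.
\end{remark}

We can now state a bound for all polar spaces and all ranks.

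\begin{cor}\label{all}
Let $t=\min\{k,d-k\}$. Every $m$--regular system w.r.t. $(k-1)$--spaces of any polar space $\cP_{d,e}$ satisfies
$$
m\ge\frac{q^{(t-1)(t-2)/2}}{q+1}.
$$
\end{cor}
\begin{proof}
We may assume $t\ge2$. If $e$ is an integer, use Lemma \ref{transfer} {\em i)} with $k'=t-1$. The new rank is at least $2k'+1$, so Theorem \ref{quadrics} or Corollary \ref{other} applies. If $e=1/2$, choose $k'\in\{t-1,t\}$ such that the new rank $d-k+k'$ is odd. This rank is at least $2k'+1$, and Theorem \ref{odd} gives $m>\frac23q^{(t-1)^2/2}$. If $e=3/2$, Lemma \ref{transfer} {\em iii)} then gives $(r+1)m>\frac23q^{(t-1)^2/2}$. Both bounds are stronger than the one stated.
\end{proof}

\subsection{The case of even rank}

Let $d$ be even. The non--zero eigenvalues of $\Phi$ on the spaces $V_l$, $l>k$, are now positive. So we need an upper bound for the contribution of the odd $t$ in \eqref{phiherm}.

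For $0\le t\le k$, let $G_t$ be the matrix $((-r)^{t\,j(x,y)})$ indexed by $\cM$. By \eqref{Lambda}, its non--zero eigenvalues are
\begin{equation}\label{list}
\begin{array}{lll}
\Lambda_l(q^i), & 0\le l\le i, & \mbox{if } t=2i,\\[2pt]
\Lambda_{d-u}(-q^{i+1/2}), & 0\le u\le i, & \mbox{if } t=2i+1.
\end{array}
\end{equation}
They are all positive, because in the second line each of the $d$ factors in \eqref{Lambda} is negative. Thus $G_t$ is positive semidefinite. For a family $\cR$, let $G_t(\cR)$ be the matrix $|\cR|^{-1}((-r)^{t\,j(x,y)})$ with rows and columns indexed by $\cR$. Let $\alpha_t(\cR)$ be the non--increasing sequence of its eigenvalues, continued by zeros. We regard it as a vector of $\ell^2$, so that $\|\alpha_t(\cR)\|^2=\av{q^{tj}}\cR$.

\begin{lemma}\label{spectrum}
For every family $\cR$ and $0\le t\le k$,
$$
\|\alpha_t(\cR)-\alpha_t(\cM)\|^2\le\av{q^{tj}}\cR-\av{q^{tj}}\cM\le\frac{\sigma^2}{m^2}\av{q^{tj}}\cM .
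$$
\end{lemma}
\begin{proof}
Write $G_t$ as the Gram matrix of real column vectors $v_x$, $x\in\cM$, and put $\Psi_\cR=|\cR|^{-1}\sum_{x\in\cR}v_xv_x^{\mathsf T}$. The matrices $\Psi_\cR$ and $G_t(\cR)$ have the same non--zero eigenvalues. For two families $\cR$ and $\cR'$, the trace of $\Psi_\cR\Psi_{\cR'}$ is the average of $q^{t\,j(x,y)}$ over $\cR\times\cR'$. If $\cR'=\cM$, this average does not depend on $\cR$. Hence
$$
{\rm tr}\left((\Psi_\cR-\Psi_\cM)^2\right)=\av{q^{tj}}\cR-\av{q^{tj}}\cM .
$$
By the Hoffman--Wielandt inequality \cite{HJ}, the Euclidean distance between the ordered spectra of two real symmetric matrices is at most their Frobenius distance. This proves the first inequality.

For $0\le a\le k$, let $N_a(S)$ be the number of members of $\cR$ through the $(a-1)$--space $S$. Let $\varepsilon_a$ be the variance of $N_a$ divided by the square of its mean. Up to a constant factor, $N_a(S)$ is the average of $N(T)$ over the $(k-1)$--spaces $T\supseteq S$. By Jensen's inequality, $\varepsilon_a\le\sigma^2/m^2$. Since $\sum_{x,y\in\cR}\gb{j(x,y)}aq=\sum_SN_a(S)^2$, we have
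$$
\Big\langle\gb jaq\Big\rangle_\cR=(1+\varepsilon_a)\Big\langle\gb jaq\Big\rangle_\cM .
$$
Counting $t\times j$ matrices over $\GF(q)$ by their row spaces gives
$$
q^{tj}=\sum_{a=0}^t\gb jaq\prod_{u=0}^{a-1}(q^t-q^u).
$$
The coefficients are non--negative, and the second inequality follows.
\end{proof}

\begin{theorem}\label{even}
Every almost $m$--regular sequence in the varieties $\cH(2d-1,q)$, $d$ even, has $m\ge q^{k^2/2}$.
\end{theorem}
\begin{proof}
All limits are taken along the sequence, whose general term we call $\cR$. Implied constants depend only on $k$ and $q$. For fixed $z,c>0$, the product $\prod_{a=0}^{n-1}(z+cq^a)$ is $\Theta(c^nq^{n(n-1)/2})$. Hence $|\cM|=\Theta(q^{d^2/2})$, and $\av{q^{tj}}\cM=\Lambda_0(q^t)/|\cM|$ is bounded. By Lemma \ref{spectrum},
\begin{equation}\label{evenmoments}
\av{q^{tj}}\cR-\av{q^{tj}}\cM\to0,\qquad\|\alpha_t(\cR)-\alpha_t(\cM)\|\to0\qquad(0\le t\le k),
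\end{equation}
and all the vectors $\alpha_t(\cR)$, $\alpha_t(\cM)$ have bounded norm.

The same estimate, applied to \eqref{list}, gives
$$
\frac{\Lambda_l(q^i)}{|\cM|}=\Theta(r^{-2ld}),\qquad\frac{\Lambda_{d-u}(-q^{i+1/2})}{|\cM|}=\Theta(r^{-(2u+1)d}).
$$
So each non--zero entry of $\alpha_t(\cM)$ is $\Theta(r^{-ad})$ for some $0\le a\le t$ with $a\equiv t\pmod2$. Let $0\le t\le k-1$. If $\xi$ is an entry of $\alpha_t(\cM)$ and $\eta$ is an entry of $\alpha_{t+1}(\cM)$, then one of them is $O(r^{-d})$ times the other. Thus $\xi\eta\le O(r^{-d})(\xi^2+\eta^2)$. Summing, we get $\alpha_t(\cM)\cdot\alpha_{t+1}(\cM)=O(r^{-d})$, and by \eqref{evenmoments} also $\alpha_t(\cR)\cdot\alpha_{t+1}(\cR)\to0$.

The trace of a product of two positive semidefinite matrices is non--negative, and by von Neumann's inequality \cite{HJ} it is at most the scalar product of their ordered spectra. Therefore
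$$
0\le\av{(-r)^{(2t+1)j}}\cR={\rm tr}\left(G_t(\cR)G_{t+1}(\cR)\right)\le\alpha_t(\cR)\cdot\alpha_{t+1}(\cR)\to0 .
$$
Moreover $\av{(-r)^{(2t+1)j}}\cM=\Lambda_0(-q^{t+1/2})/|\cM|=0$. With \eqref{evenmoments} and \eqref{phiherm}, this shows that $\av\varphi\cR-\av\varphi\cM\to0$. By \eqref{size}, the factor $|\cR|/(\rho_0\gb dkq)$ in \eqref{anyparity} is bounded. Since $\tau\to q^{k^2/2}$, the result follows from \eqref{anyparity}.
\end{proof}

\begin{cor}\label{herm_large}
There is a number $d_0(k,q)$ such that, for $d\ge d_0(k,q)$, an $m$--regular system w.r.t. $(k-1)$--spaces has $m\ge q^{k^2/2}$ in $\cH(2d-1,q)$ and $(r+1)m\ge q^{k^2/2}$ in $\cH(2d,q)$.
\end{cor}
\begin{proof}
If the first claim failed, one integer $m<q^{k^2/2}$ would occur for infinitely many $d$ of the same parity. This contradicts Theorem \ref{odd} or Theorem \ref{even}. The second claim follows from Lemma \ref{transfer} {\em iii)}.
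\end{proof}

For $k=1$ the argument is exact in every rank. The case $d=2$ below is Segre's bound $m\ge(r+1)/2$.

\begin{prop}\label{points}
Every $m$--regular family w.r.t. points of $\cH(2d-1,q)$ satisfies
$$
m\ge\frac{r^{n}+1}{r^{n-1}+1},
$$
where $n$ is the largest odd integer not exceeding $d$. In particular $m\ge r$ if $d\ge3$.
\end{prop}
\begin{proof}
For $d$ odd this is Theorem \ref{odd}. Let $d$ be even. By Lemma \ref{spectrum}, $\alpha_1(\cR)=\alpha_1(\cM)$ and $\av{q^j}\cR=\av{q^j}\cM$. Now $\av{(-r)^j}\cR$ is the Rayleigh quotient of $G_1(\cR)$ at the all--one vector, so
$$
\av{(-r)^j}\cR\le\frac{\Lambda_d(-r)}{|\cM|}=\frac{(r+1)r^{d-1}}{r^{2d-1}+1}.
$$
We have $\av\varphi\cR-\av\varphi\cM=\beta_1\av{(-r)^j}\cR$ with $\beta_1=1/(r(r+1)^2)$. Also $|\cR|=m(r^{2d-1}+1)$ and $\rho_0\gb d1q=\gb{d-1}1q/(r+1)$. Thus \eqref{anyparity} becomes
$$
\frac{(r^d-1)(r^{d-1}+1)}{r^2-1}\le m\left(\gb{d-1}1q+r^{d-2}\right)=m\,\frac{(r^d-1)(r^{d-2}+1)}{r^2-1},
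$$
as required. For $n\ge3$ the bound exceeds $r-1$.
\end{proof}

\section{Almost regular systems arising from rank distance codes}\label{sec_con}

In this section $\cP_{d,e}$ is $\cW(2d-1,q)$ or $\cH(2d-1,q)$, with $d\ge2k$. Accordingly, put $\theta=q^{k(k-1)/2}$ or $\theta=q^{k^2/2}$, and let {\em form} mean symmetric bilinear form or Hermitian form. Let $F=\GF(q^d)$, viewed as a vector space over $\GF(q)$, and let $\Tr$ be the trace from $F$ to $\GF(q)$.

Fix disjoint generators $x_0$, $x_\infty$ and identify $x_0$ with $F$. A generator disjoint from $x_\infty$ is the graph of a linear map from $x_0$ to $x_\infty$. Through the pairing between $x_0$ and $x_\infty$, these generators correspond bijectively to the forms on $F$ (up to a fixed scalar factor in the Hermitian case). A $(k-1)$--space $T$ disjoint from $x_\infty$ is the graph of a map defined on a $k$--dimensional subspace $A$ of $F$. It determines a pairing on $A\times F$ which is symmetric or Hermitian on $A\times A$, and which therefore extends to a form on $F$. The generators through $T$ disjoint from $x_\infty$ correspond to these extensions. For given $A$, the restrictions of forms to $A\times F$ make up an additive group of order $q^{kd}/\theta$.

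The forms below are of the type introduced by Schmidt \cite{S1, S2}, following Delsarte and Goethals \cite{DG}. We prove directly the property that we need.

\begin{construction}\label{code}
For $c=(c_1,\dots,c_k)\in F^k$ put
\begin{align*}
B_c(a,b)&=\Tr\Big(c_kab+\sum_{i=1}^{k-1}c_i(a^{q^i}b+ab^{q^i})\Big) &&\mbox{for }\cW(2d-1,q),\\
B_c(a,b)&=\sum_{i=1}^k\Big(\Tr(c_iab^{r^{2i-1}})+\Tr(c_iba^{r^{2i-1}})^r\Big) &&\mbox{for }\cH(2d-1,q).
\end{align*}
Let $\cA$ be the set of generators corresponding to the forms $B_c$.
\end{construction}

We can write $B_c(a,b)=\Tr(aL_c(b))$, where $L_c$ is an $F$--linear combination of automorphisms of $F$. These automorphisms are distinct because $d\ge2k$, and every $c_i$ occurs as a coefficient. Hence $c\mapsto B_c$ is injective and $|\cA|=q^{kd}$.

\begin{prop}\label{affine}
A $(k-1)$--space lies on exactly $\theta$ members of $\cA$ if it is disjoint from $x_\infty$, and on none otherwise.
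\end{prop}
\begin{proof}
Let $A$ have basis $a_1,\dots,a_k$. The map $c\mapsto B_c|_{A\times F}$ is additive, so it is enough to prove that it is onto the group of restrictions. To this end we show that a linear functional on the restrictions which vanishes on every $B_c$ is zero.

{\em The symplectic case.} The functional has the shape $B\mapsto\sum_iB(a_i,w_i)$ with $w_i\in F$. It vanishes on all $B_c$ if and only if
$$
\sum_ia_iw_i=0,\qquad\sum_i(a_i^{q^u}w_i+a_iw_i^{q^u})=0\quad(1\le u\le k-1).
$$
Consider the $k\times k$ matrices $P=(a_i^{q^u})$ and $W=(w_i^{q^u})$, with rows indexed by $u=0,\dots,k-1$. The Moore matrix $P$ is invertible. The equations above and their conjugates say that $PW^t$ is alternating. Hence $Y=P^{-1}W$ is alternating. Let $Y'$ be obtained by raising the entries of $Y$ to the $q$--th power. Comparing $W=PY$ with its $q$--th power, we see that the last $k-1$ rows of $P$ annihilate $Y-Y'$. So $Y-Y'$ is alternating of rank at most $1$, that is, $Y=Y'$. Thus $w_i=\sum_hY_{hi}a_h$ with $Y$ alternating over $\GF(q)$, and $\sum_iB(a_i,w_i)=0$ for every symmetric $B$.

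{\em The Hermitian case.} Here linearity is over $\GF(r)$, and the functional has the shape $B\mapsto\sum_i(B(a_i,v_i)+B(v_i,a_i))$ with $v_i\in F$. It depends only on the restriction of $B$ to a subspace of dimension at most $2k$, where it is given by a Hermitian matrix. Diagonalizing this matrix, we can write the functional as
$$
B\mapsto\sum_{u=1}^n\lambda_uB(w_u,w_u),
$$
where $n\le2k$, $\lambda_u\in\GF(r)\setminus\{0\}$, and $w_1,\dots,w_n$ are independent over $\GF(q)$. If it vanishes on all $B_c$, then
$$
\sum_u(\lambda_uw_u)\,w_u^{r^{2i-1}}=0
$$
for $1\le i\le k$. Applying the automorphism $z\mapsto z^{r^{1-2i}}$, we obtain the same equation for $1-k\le i\le0$. These $2k$ equations in the unknowns $\lambda_uw_u$ have a Moore matrix of rank $n$. Hence all $\lambda_uw_u$ vanish, which forces $n=0$.
\end{proof}

A random $(k-1)$--space contains on average $\gb k1q/(q^{d+e-1}+1)$ points of $x_\infty$. So the proportion of $(k-1)$--spaces meeting $x_\infty$ tends to $0$, and the sets $\cA$ form an almost $\theta$--regular sequence.

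\begin{theorem}\label{sharp}
Fix $k$ and $q$, and consider the spaces $\cW(2d-1,q)$ or the spaces $\cH(2d-1,q)$.
\begin{itemize}
\item[i)] The least $m$ for which an almost $m$--regular sequence exists is $\theta$. It is attained by sets of generators, one for each $d\ge2k$.
\item[ii)] Let $d$ be even in the symplectic case and odd in the Hermitian case, and let $0<m\le\theta$. Every sequence of families with $d\to\infty$ and means tending to $m$ satisfies
$$
\liminf\sigma^2\ge m\left(1-\frac m\theta\right).
$$
There is such a sequence, consisting of sets, for which $\sigma^2$ tends to this value.
\end{itemize}
\end{theorem}
\begin{proof}
Part {\em i)} follows from Theorems \ref{quadrics}, \ref{odd}, \ref{even} and Proposition \ref{affine}.

For {\em ii)}, apply Theorem \ref{main} with $s=k-1$ in the symplectic case and $s=k$ in the Hermitian case. Then $\tau\to\theta$. The limit in \eqref{deltalimit} is, respectively,
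$$
\prod_{i=1}^{k-1}\frac{1+q^{-i}}{1+q^i}=q^{-k(k-1)/2},\qquad\prod_{i=1}^k\frac{1+r^{-(2i-1)}}{1+r^{2i-1}}=r^{-k^2}.
$$
So $\delta\to1/\theta$, which gives the lower bound.

Now put $p=m/\theta$, and choose uniformly at random a subset of $\cA$ of size $\lceil p|\cA|\rceil$. By \eqref{size} its mean does not depend on the choice, and it tends to $m$. If $T$ is disjoint from $x_\infty$, the expectation of $N(T)^2$ tends to $\theta p(1-p)+\theta^2p^2$. Otherwise $N(T)=0$. Hence the expectation of $\sigma^2$ tends to $m(1-m/\theta)$. For each $d$, take a subset whose variance does not exceed the expectation.
\end{proof}

\begin{remark}
If $q$ is even, then $\cW(2d-1,q)$ is isomorphic to $\cQ(2d,q)$. Intersecting the members of $\cA$ with an elliptic hyperplane gives an almost $\theta$--regular sequence of families in $\cQ^-(2d-1,q)$. So for even $q$ the last assertion of Theorem \ref{quadrics} is sharp for all three types considered there.
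\end{remark}

For $k=1$ the defect of $\cA$ can be removed. Adding $x_\infty$ with multiplicity $\theta$ gives a spread in the symplectic case, and an $r$--regular family in the Hermitian case. With Proposition \ref{points}, we obtain the following.

\begin{cor}
For $d\ge3$, the least index of a regular family w.r.t. points of $\cH(2d-1,q)$ is exactly $\sqrt q$.
\end{cor}

\begin{prob}
Determine whether this index can be attained without repeated generators.
\end{prob}

\begin{prob}
For fixed $k\ge2$ and $q$, determine whether regular systems w.r.t. $(k-1)$--spaces with bounded index exist in arbitrarily large rank.
\end{prob}

\begin{thebibliography}{99}

\bibitem{ADDM} S. Adriaensen, J. De Beule, J. D'haeseleer, S. Mattheus, A note on the classification of classical distance-regular graphs of negative type and the non-existence of hemisystems, arXiv:2511.15280.

\bibitem{BLL} J. Bamberg, J. Lansdown, M. Lee, On $m$-ovoids of regular near polygons, {\em Des. Codes Cryptogr.} 86 (2018), 997--1006.

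\bibitem{BCN} A.E. Brouwer, A.M. Cohen, A. Neumaier, {\em Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CMPS} A. Cossidente, G. Marino, F. Pavese, V. Smaldore, On regular systems of finite classical polar spaces, arXiv:2103.09336.

\bibitem{Delsarte} P. Delsarte, An algebraic approach to the association schemes of coding theory, {\em Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{DG} P. Delsarte, J.-M. Goethals, Alternating bilinear forms over $\GF(q)$, {\em J. Combin. Theory Ser. A} 19 (1975), 26--50.

\bibitem{HJ} R.A. Horn, C.R. Johnson, {\em Matrix Analysis}, second edition, Cambridge University Press, 2013.

\bibitem{KSW} M. Kiermaier, K.-U. Schmidt, A. Wassermann, Designs in finite classical polar spaces, arXiv:2403.11188.

\bibitem{S1} K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, {\em J. Algebraic Combin.} 42 (2015), 635--670.

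\bibitem{S2} K.-U. Schmidt, Hermitian rank distance codes, {\em Des. Codes Cryptogr.} 86 (2018), 1469--1481.

\bibitem{SW} K.-U. Schmidt, C. Wei\ss, Packings and Steiner systems in polar spaces, arXiv:2203.06709.

\bibitem{Segre} B. Segre, Forme e geometrie hermitiane, con particolare riguardo al caso finito, {\em Ann. Mat. Pura Appl.} 70 (1965), 1--201.

\bibitem{Thas} J.A. Thas, Old and new results on spreads and ovoids of finite classical polar spaces, {\em Ann. Discrete Math.} 52 (1992), 529--544.

\bibitem{Van} F. Vanhove, {\em Incidence geometry from an algebraic graph theory point of view}, PhD thesis, Ghent University, 2011.

\bibitem{Van2} F. Vanhove, The maximum size of a partial spread in $H(4n+1,q^2)$ is $q^{2n+1}+1$, {\em Electron. J. Combin.} 16 (2009), N13.

\bibitem{XFY} L. Xu, T. Feng, S. Yu, On the nonexistence of Steiner systems in finite classical polar spaces, arXiv:2612.10412.

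\end{thebibliography}

\end{document}
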